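\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\HS}{\hat{\mathsf S}}
\newcommand{\HA}{\hat{\mathsf A}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Small spin representations via Brauer characters]{Small spin representations of symmetric and alternating groups via Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleshchev and Tiep on the two smallest dimensions of irreducible spin representations of symmetric and alternating groups and the gap above them. A difference operator on Brauer characters takes the place of the modular branching rules.
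\end{abstract}

\maketitle

\section{Introduction}

Let $\HS_n$ and $\HA_n$ be the Schur double covers of the symmetric and alternating groups of degree $n$, and let $\FF$ be an algebraically closed field of characteristic $p\neq2$. Our purpose is to give a short proof of a theorem of Kleshchev and Tiep \cite{KT2} on the smallest faithful irreducible representations of these groups over $\FF$.

In characteristic zero the faithful irreducible representations are indexed, up to associates, by the partitions of $n$ into distinct parts. Those indexed by $(n)$ and $(n-1,1)$ are the \emph{basic} and the \emph{second basic} ones. In characteristic $p>0$ the basic representations are the composition factors coming from $(n)$, and the second basic ones are the remaining composition factors coming from $(n-1,1)$. Put $\kappa_n:=1$ if $p\mid n$ and $\kappa_n:=0$ otherwise, and let $\beta_n:=n-2-\kappa_n-2\kappa_{n-1}$. By Wales \cite{Wales}, the basic and second basic representations of $G$ have dimensions $a(G)$ and $b(G)$, where
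\begin{align*}
a(\HS_n)&=2^{\lfloor (n-1-\kappa_n)/2\rfloor}, & b(\HS_n)&=2^{\lfloor (n-2-\kappa_{n-1})/2\rfloor}\beta_n,\\
a(\HA_n)&=2^{\lfloor (n-2-\kappa_n)/2\rfloor}, & b(\HA_n)&=2^{\lfloor (n-3-\kappa_{n-1})/2\rfloor}\beta_n.
\end{align*}

\medskip
\noindent{\bf Main Theorem} (Kleshchev--Tiep).
{\em Let $G$ be $\HS_n$ or $\HA_n$, with $n\geq12$. Every faithful irreducible $\FF G$-module of dimension less than $2b(G)$ is basic, of dimension $a(G)$, or second basic, of dimension $b(G)$.}
\medskip

The proof in \cite{KT2} rests on the crystal labelling of the irreducible modules, on the branching rules of \cite{BK,KS}, and on a long case analysis of Jantzen--Seitz partitions and related families. None of these is used here. We need Schur's formula for the two-row spin characters, the results of Wales, and the known character tables for $n=9,11,12,13$. What we take from the tables is recorded in Lemmas~\ref{LTables} and~\ref{LBase}. The tables for $11\leq n\leq13$ also start the induction in \cite{KT2}.

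The argument runs as follows. In \S2 we divide a spin Brauer character by the basic spin character and rescale it, obtaining a function $\ph$ of the cycle type. Basic and second basic modules are exactly those for which $\ph$ is a polynomial of degree at most one in the number of fixed points. For all other modules we want, roughly, $\ph(1)\geq2(n-2)$. In \S3 we introduce a difference operator $\partial$, which comes from restriction and therefore preserves positivity. There are then two cases, which are treated in \S5. If $\partial\ph$ has degree at most one, then $\ph$ is a quadratic polynomial (this is proved in \S4), and $\ph(1)\geq(n-3)(n-6)/4$. If not, then for $n\geq17$ a single restriction to degree $n-4$ or $n-5$ shows that $\ph(1)$ is at least $3/2$ times the bound already known in that degree.

Earlier lower bounds for spin representations are due to Wagner \cite{Wagner} and to Kleshchev and Tiep \cite{KT1}, and the corresponding problem for linear representations was treated by James \cite{James}. From \cite{KT2} we keep the use of supermodules, the induction from the tables, and the idea of treating the third basic module separately. Lemma~\ref{LBasic} and Corollary~\ref{CLarge} are versions of \cite[Lemma 2.4]{KT1} and of results in \cite[\S3.3]{KT2}; they are proved here independently. The operator $\partial$ is a spin analogue of the passage to an eigenspace of a transposition or a $3$-cycle, by which Kleshchev, Larsen and Tiep \cite{KLT} study the rank of linear representations. The composition factors of the two-row spin modules were determined by Morotti \cite{Morotti}, but we do not need that description.

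\section{Preliminaries}

The irreducible characters in characteristic zero are the irreducible Brauer characters for any prime $p>n$. So we may, and do, assume that $p>0$.

\subsection{Supermodules}\label{SSuper}
Let $z$ be the central involution defining the cover $\HS_n$, and let $\T_n:=\FF\HS_n/(z+1)$, graded by the parity of permutations. A \emph{$\T_n$-module} will mean a finite-dimensional supermodule. We recall some standard facts from \cite[\S\S12.2, 22.3]{Kbook}.

An irreducible $\T_n$-module $V$ has a \emph{type} $t(V)\in\{0,1\}$, usually written $\mathtt M$ or $\mathtt Q$. As an ordinary $\HS_n$-module, $V$ is irreducible if $t(V)=0$. If $t(V)=1$, it is the sum of two non-isomorphic irreducible modules which differ by the sign character. For $n\geq2$, the restriction of $V$ to $\HA_n$ is the sum of two irreducible modules of equal dimension. For $n\geq5$, each faithful irreducible module of $\HS_n$ or $\HA_n$ arises in this way from a unique $V$.

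If $n=m+r$, then $\T_n$ contains the graded tensor product $\T_m\otimes\T_r$. Its irreducible modules are the $D\circledast E$, where $D$ and $E$ are irreducible over $\T_m$ and $\T_r$. The outer tensor product of $D$ and $E$ is a sum of $2^{t(D)t(E)}$ copies of $D\circledast E$, and
$$t(D\circledast E)=t(D)+t(E)-2t(D)t(E).$$
If $t(V)=1$ and $t(D\circledast E)=0$, then $D\circledast E$ has even multiplicity in $V$, since it occurs equally often in the two ordinary summands of $V$.

\subsection{Normalized characters}
For a partition $\mu$ of $n$ into odd parts, let $g_\mu\in\HS_n$ be the lift of odd order of a permutation of cycle type $\mu$. Let $\xi(\mu)$ be the value of the ordinary basic spin character at $g_\mu$, divided by its degree. By Schur \cite{Schur},
$$\xi(\mu)=\prod_i\epsilon_{\mu_i}2^{-(\mu_i-1)/2},\qquad \epsilon_s:=(-1)^{(s^2-1)/8}.$$

Let $\OO_n$ be the set of partitions of $n$ whose parts are prime to $2p$. For an irreducible $\T_n$-module $V$ with Brauer character $\chi_V$, define
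$$
e(V):=\Big\lfloor\frac{n-1+t(V)}2\Big\rfloor,\qquad
\ph_V(\mu):=\frac{\chi_V(g_\mu)}{2^{e(V)}\xi(\mu)}\quad(\mu\in\OO_n).
$$
The character $\chi_V$ vanishes on odd elements. It also vanishes on even elements whose cycle type has an even part, because such an element $g$ is conjugate to $zg$. Hence the functions $\ph_V$ are linearly independent.

Let $f$ be a function on $\OO_n$. We call $f$ \emph{positive} if it is a linear combination of the $\ph_V$ with non-negative real coefficients. The $V$ with non-zero coefficient are then its \emph{constituents}. Write $x=x(\mu)$ for the number of parts of $\mu$ equal to $1$. We call $f$ \emph{affine}, respectively \emph{quadratic}, if it is a polynomial in $x$ of degree at most $1$, respectively at most $2$. We abbreviate $f(1^n)$ to $f(1)$, so that $\dim V=2^{e(V)}\ph_V(1)$. Finally, for $m\leq n$ put
$$(\res_mf)(\la):=f(\la\cup1^{n-m})\qquad(\la\in\OO_m).$$

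\begin{Lemma}\label{LRes}
Let $V$ be an irreducible $\T_n$-module and $n=m+r$ with $m,r\geq1$. There are $\gamma_{DE}\in\frac12\Z_{\geq0}$ such that
$$
\ph_V(\la\cup\nu)=\sum_{D,E}\gamma_{DE}\,\ph_D(\la)\ph_E(\nu)\qquad(\la\in\OO_m,\ \nu\in\OO_r),
$$
where $D$ and $E$ run over the irreducible modules of $\T_m$ and $\T_r$. If $m+t(D)$ and $r+t(E)$ are both odd, then $\gamma_{DE}\in\Z$.
\end{Lemma}

\begin{proof}
Let $d$ be the multiplicity of $D\circledast E$ in $V$. Since $\xi(\la\cup\nu)=\xi(\la)\xi(\nu)$, the formula holds with $\gamma_{DE}=2^sd$, where $s=e(D)+e(E)-t(D)t(E)-e(V)$. We have
$$2e(D)\geq m-2+t(D),\quad 2e(E)\geq r-2+t(E),\quad 2e(V)\leq n-1+t(V),$$
and so $2s\geq-3+t(D\circledast E)-t(V)$. If $t(D\circledast E)\geq t(V)$, then $s\geq-1$. Otherwise $s\geq-2$ and $d$ is even. Under the parity hypothesis each of the first two inequalities improves by $1$, so the bounds on $s$ improve by $1$.
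\end{proof}

In particular, $\res_m$ takes positive functions to positive functions.

\subsection{Two-row characters}\label{STwo}
For a partition $\mu$ of $n$ into odd parts, define $\psi_j(\mu)$ by the polynomial identity
\begin{equation}\label{ETwo}
\sum_{j=0}^n\psi_j(\mu)u^j=\frac{1-u}{1+u}\prod_i(1+u^{\mu_i}).
\end{equation}
For $j<n/2$, the ordinary spin character indexed by $(n-j,j)$ takes the value $\xi(\mu)\psi_j(\mu)$ at $g_\mu$, up to a positive factor independent of $\mu$. This is Schur's formula
$$Q_{(n-j,j)}=q_{n-j}q_j+2\sum_{i\geq1}(-1)^iq_{n-j+i}q_{j-i}$$
expanded in power sums; see \cite{Schur} or \cite[III.8]{Mac}. Thus $\psi_j$ is a positive function on $\OO_n$ for $j<n/2$. From \eqref{ETwo} we get $\psi_{n-j}=-\psi_j$ and
$$\psi_0=1,\qquad \psi_1=x-2,\qquad \psi_2=\tfrac12(x-1)(x-4).$$

For $n\geq3$, the class sum of $g_{(3,1^{n-3})}$ is even and central. It therefore acts on an irreducible $\T_n$-module $V$ by a scalar $\omega(V)\in\FF$. The class has $n(n-1)(n-2)/3$ elements, $\xi(3,1^{n-3})=-1/2$, and \eqref{ETwo} gives
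$$\frac{\psi_j(3,1^{n-3})}{\psi_j(1^n)}=1-\frac{3j(n-j)}{(n-1)(n-2)}\qquad(j<n/2).$$
Consequently, for each $0\leq j\leq n$, the function $\psi_j$ on $\OO_n$ is a combination of functions $\ph_V$ with
\begin{equation}\label{EOmega}
\omega(V)=\omega_j:=\tfrac12\,nj(n-j)-\tbinom n3\in\FF.
\end{equation}
If $f=\sum_V f_V\ph_V$ and $w\in\FF$, we call $\sum_{\omega(V)=w}f_V\ph_V$ the \emph{$w$-component} of $f$. The components of a positive function are positive.

\section{Basic and second basic modules}

\subsection{Characters}
Let $c$ be the least integer greater than $1$ which is prime to $2p$. Thus $c=3$ if $p\neq3$, and $c=5$ if $p=3$. In our normalization the results of Wales read as follows; very small $n$ can be checked directly.

\begin{Theorem}[{\cite[Tables III, IV]{Wales}}]\label{TWales}
The function $\psi_0$ has a unique constituent $A_n$, the basic module. For $n\geq c$, the function $\psi_1$ has exactly one constituent $B_n$ other than $A_n$, the second basic module. Moreover,
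$$
\ph_{A_n}=1,\qquad
\ph_{B_n}=\begin{cases}x-2-\kappa_n&\text{if }p\nmid n-1,\\ \frac12(x-4)&\text{if }p\mid n-1.\end{cases}
$$
\end{Theorem}

As in \cite{KT2}, an irreducible $\T_n$-module other than $A_n$ and $B_n$ is called \emph{large}. By linear independence, \emph{a positive function is affine if and only if it has no large constituent.}

If $r<c$, then $|\OO_r|=1$, and $A_r$ is the only irreducible $\T_r$-module. If $r\in\{c,c+1\}$, then $|\OO_r|=2$, and the only irreducible modules are $A_r$ and $B_r$. In this case $\ph_{B_r}-x$ is constant, and $\ph_{B_r}(1)=1,2,3$ for $r=3,4,5$ respectively.

\subsection{A difference operator}
For a function $f$ on $\OO_n$, where $n\geq c$, define
$$(\partial f)(\la):=\frac1c\big(f(\la\cup1^c)-f(\la\cup(c))\big)\qquad(\la\in\OO_{n-c}).$$
The operator $\partial$ commutes with restriction. It lowers the degree of a polynomial in $x$ by one. In particular $\partial x=1$, and $\partial\psi_2-x$ is constant.

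\begin{Lemma}\label{LUW}
Let $r\in\{c,c+1\}$, $n>r$, and let $V$ be an irreducible $\T_n$-module. Put $W:=\res_{n-r}\partial\ph_V$, and define $U$ by
$$\res_{n-r}\ph_V=U+\ph_{B_r}(1)\,W.$$
Then $U=\sum_D\gamma_{DA_r}\ph_D$ and $W=\sum_D\gamma_{DB_r}\ph_D$ in the notation of Lemma~\ref{LRes}. In particular, $U$ and $W$ are positive, with coefficients in $\frac12\Z$.
\end{Lemma}

\begin{proof}
In Lemma~\ref{LRes}, $E$ is $A_r$ or $B_r$. Apply $\partial$ in the variable $\nu$ to get the formula for $W$, and put $\nu=1^r$ to get the formula for $U$.
\end{proof}

Thus $\partial$ takes positive functions to positive functions. It follows that
\begin{equation}\label{EInherit}
\begin{gathered}
\text{if $f$ is positive and $\partial f$ is affine,}\\
\text{then $\partial\ph_V$ is affine for every constituent $V$ of $f$.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{LBasic}
Let $r\geq c$, and let $E\not\cong A_r$ be an irreducible $\T_r$-module. Then $\partial\ph_E(1)>0$.
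\end{Lemma}

\begin{proof}
This holds for $E=B_r$ by Theorem~\ref{TWales}, which settles $r=c$. Let $r>c$. If the restriction of $E$ to $\T_{r-1}$ has a non-basic composition factor, we are done by induction. Otherwise Frobenius reciprocity makes $E$ a quotient of the module induced from $A_{r-1}$. The Brauer character of that module, divided by $\xi$, is a multiple of $x$. So $E$ is not large, and $E=B_r$.
\end{proof}

\section{Quadratic characters}

Put $n_0:=9$ if $p\neq3$, and $n_0:=12$ if $p=3$. In this section we show that, for $n\geq n_0$, the function $\ph_V$ is quadratic as soon as $\partial\ph_V$ is affine.

\subsection{The case $n=n_0$}

\begin{Lemma}\label{LTables}
Let $V$ be an irreducible $\T_{n_0}$-module.
\begin{enumerate}
\item[(i)] If $\partial\ph_V$ is affine, then $\ph_V$ is quadratic.
\item[(ii)] If $p\neq3$, then $\ph_V(1)>2\,\partial\ph_V(1)$.
\end{enumerate}
\end{Lemma}

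\begin{proof}
We use the character tables in \cite{Atlas,ModAtl}. Let $p\neq3$. Up to positive factors, the ordinary spin characters of $\HS_9$, divided by $\xi$, have the following values.
$$
\begin{array}{c|rrrrrrrr}
\mu&(9)&(8,1)&(7,2)&(6,3)&(5,4)&(6,2,1)&(5,3,1)&(4,3,2)\\ \hline
(1^9)&1&7&20&28&14&30&42&12\\
(3,1^6)&1&4&5&1&-1&0&-6&-3\\
(3^2,1^3)&1&1&-1&1&2&-3&0&0\\
(3^3)&1&-2&2&1&-4&-6&6&-6
\end{array}
$$
The first three characters are $\psi_0,\psi_1,\psi_2$. For $p>7$ the $\ph_V$ are positive multiples of these eight characters. For $p=5$ one omits $(6,3)$ and $(5,4)$. For $p=7$ one omits $(6,2,1)$ and replaces $\psi_2$ by $\psi_2-2$. On the last five columns $\partial^3$ takes the non-zero values $1,1,1,2,1$, which proves (i). Part (ii) says that $\ph_V(1^9)+2\ph_V(3,1^6)>0$, and this holds in every case.

Let $p=3$. There are six irreducible $\T_{12}$-modules. Three of them have the following values of $\ph_V$ (middle) and of $5\,\partial\ph_V$ (right).
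$$
\begin{array}{r|ccccc|ccc}
\dim V&(1^{12})&(5,1^7)&(5^2,1^2)&(7,1^5)&(7,5)&(1^7)&(5,1^2)&(7)\\ \hline
640&20&-5/2&0&-1&-6&45/2&-5/2&5\\
2880&90&-5&0&-1&9&95&-5&-10\\
15552&243&-9/2&-2&3/2&-1&495/2&-5/2&5/2
\end{array}
$$
For none of these is $\partial\ph_V$ affine. By \eqref{EInherit}, the independent functions $\psi_0,\psi_1,\psi_2$ lie in the span of the other three $\ph_V$. Those three are therefore quadratic.
\end{proof}

\subsection{The general case}

\begin{Theorem}\label{TQuad}
Let $n\geq n_0$, and let $V$ be an irreducible $\T_n$-module such that $\partial\ph_V$ is affine. Then $\ph_V$ is quadratic.
\end{Theorem}

\begin{proof}
By Lemma~\ref{LTables} we may assume that $n>n_0$. By \eqref{EInherit} and induction, $\res_{n-1}\ph_V$ is quadratic. So there is a polynomial $P$ of degree at most $2$ such that $f:=\ph_V-P(x)$ vanishes whenever $x>0$. We show that $f=0$.

\smallskip
1) Let $\mu\in\OO_n$ have at least two parts, none equal to $1$, and let $r$ be its smallest part. Then $c\leq r\leq n/2$, and $m:=n-r>c$. Applying $\partial$ in the variable $\nu$ in Lemma~\ref{LRes}, we get
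$$\res_m\partial\ph_V=\sum_{D,E}\gamma_{DE}\,\partial\ph_E(1)\,\ph_D.$$
The left side is affine. So, by Lemma~\ref{LBasic}, $\ph_D$ is affine whenever $\gamma_{DE}\neq0$ and $E\not\cong A_r$. Therefore
$$\ph_V(\la\cup1^r)-\ph_V(\la\cup(r))=\sum_{D}\sum_{E\not\cong A_r}\gamma_{DE}\big(\ph_E(1^r)-\ph_E((r))\big)\ph_D(\la)$$
is an affine function of $\la\in\OO_m$. The function $P(x+r)-P(x)$ is also affine, and $f(\la\cup1^r)=0$. Hence $\la\mapsto f(\la\cup(r))$ is affine. It vanishes at $(1^m)$ and at $(c,1^{m-c})$, so it is zero. In particular, $f(\mu)=0$.

\smallskip
2) Suppose that $f\neq0$. By 1), $f$ is supported on the single partition $(n)$, and $n$ is prime to $2p$. Putting $u=-1$ in \eqref{ETwo}, we see that
$$\theta:=\sum_{j=0}^n(-1)^j\psi_j$$
equals $2n$ at $(n)$ and vanishes elsewhere. So $\theta$ is a multiple of $f$.

Let $\mathcal S$ be the complex span of those $\ph_D$ for which $\partial\ph_D$ is affine. It contains $\ph_V$, and by \eqref{EInherit} it contains $\psi_0,\psi_1,\psi_2$. Hence $f\in\mathcal S$ and $\theta\in\mathcal S$.

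Let $\zeta\in\C$ be a primitive $p$th root of unity. Since $p\nmid n$, the equality $\omega_j=\omega_l$ in \eqref{EOmega} forces $l\equiv j$ or $l\equiv n-j\pmod p$. So there is a function $H:\FF\to\C$ with $H(\omega_j)=\zeta^j+\zeta^{n-j}$ for all $j$. The linear map $\ph_D\mapsto H(\omega(D))\ph_D$ preserves $\mathcal S$. As $n$ is odd and $\psi_{n-j}=-\psi_j$, it sends $\theta$ to
$$\sum_{j=0}^n(-1)^j(\zeta^j+\zeta^{n-j})\psi_j=2\sum_{j=0}^n(-\zeta)^j\psi_j.$$
By \eqref{ETwo}, this is a non-zero multiple of the function
$$\eta_n(\mu):=\prod_i\rho_{\mu_i},\qquad \rho_s:=\frac{1-\zeta^s}{(1-\zeta)^s}.$$
Thus $\partial\eta_n=c^{-1}(1-\rho_c)\,\eta_{n-c}$ is affine.

Now $\rho_c\neq1$, because $(1-\zeta^c)/(1-\zeta)$ is a unit of $\Z[\zeta]$ and $1-\zeta$ is not. So $\eta_{n-c}$ is affine. If $n\geq3c$, it follows that $1,\rho_c,\rho_c^2$ is an arithmetic progression, contradicting $\rho_c\neq1$. The only other possibility is $p=3$ and $n=13$. Then $\eta_8$ takes the values $1,-1/9,-1/27$ at $x=8,3,1$, and again it is not affine.
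\end{proof}

\begin{Corollary}\label{CLarge}
If $n\geq n_0$ and $V$ is a large $\T_n$-module, then $\partial^2\ph_V(1)>0$.
\end{Corollary}

\begin{proof}
Otherwise $\partial\ph_V$ is constant, by Lemma~\ref{LBasic} applied to its constituents. Then $\ph_V$ is quadratic by Theorem~\ref{TQuad}, and its coefficient of $x^2$ is zero. So $V$ is not large.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Reformulation}
Put $h(n):=2(n-2)$, with the single exception that $h(16):=27$ when $p=3$. We shall prove the following statement by induction on $n$.

\begin{Theorem}\label{TBound}
If $n\geq12$ and $V$ is a large $\T_n$-module, then $\ph_V(1)\geq h(n)$.
\end{Theorem}

This implies the Main Theorem. Indeed, $h(n)\geq2\beta_n$ in all cases. By \S\ref{SSuper}, a faithful irreducible $\FF G$-module which is neither basic nor second basic comes from a large $V$. If $G=\HS_n$, its dimension is
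$$2^{e(V)-t(V)}\ph_V(1)\geq2^{\lfloor(n-2)/2\rfloor}\cdot2\beta_n\geq2b(\HS_n).$$
If $G=\HA_n$, its dimension is
$$2^{e(V)-1}\ph_V(1)\geq2^{\lfloor(n-3)/2\rfloor}\cdot2\beta_n\geq2b(\HA_n).$$

\subsection{Induction base}
The next lemma records character degrees from \cite{Atlas,ModAtl,MOC}.

\begin{Lemma}\label{LBase}
Let $V$ be a large $\T_n$-module.
\begin{enumerate}
\item[(i)] If $n=11$ and $p\neq3$, then $\dim V\geq1056$, that is $\ph_V(1)\geq33$, with two exceptions. For $p=11$ there is a module with $\dim V=864$ and $\ph_V(1)=27$. For $p=5$ there is a module of type $0$ with $\dim V=528$ and $\ph_V(1)=33/2$, obtained by reduction from the partition $(5,3,2,1)$.
\item[(ii)] If $n=12$, then the irreducible $\HS_{12}$-summands of $V$ have dimension at least $640$, that is $\ph_V(1)\geq20$.
\item[(iii)] If $n=13$, then $\dim V\geq1664$, that is $\ph_V(1)\geq26$. If also $p=3$, then $\dim V\geq3456$, that is $\ph_V(1)\geq54$.
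\end{enumerate}
\end{Lemma}

In particular, Theorem~\ref{TBound} holds for $n=12$ and $n=13$.

\subsection{The third basic module}

\begin{Proposition}\label{PThird}
Let $n\geq14$, and let $V$ be a large $\T_n$-module with $\ph_V$ quadratic. Then $\ph_V(1)\geq\frac14(n-3)(n-6)$ and $\ph_V(1)\geq2(n-2)$.
\end{Proposition}

\begin{proof}
Write $\ph_V=\alpha\psi_2+\beta\psi_1+\gamma\psi_0$. As $V$ is large, $\alpha\neq0$. Choose $r\in\{c,c+1\}$ with $p\nmid n-r-1$. The function $W$ of Lemma~\ref{LUW} is affine, and its coefficient of $x$ is $\alpha$. By Theorem~\ref{TWales}, $\alpha$ is the coefficient of $\ph_{B_{n-r}}$ in $W$. Hence $\alpha\geq1/2$.

Choose $m\in\{n-2,n-1,n\}$ with $p\nmid m(m-2)(m-3)$. This is possible for every odd prime $p$. In degree $m$, formula \eqref{EOmega} gives $\omega_2\neq\omega_0,\omega_1$. The positive function $\res_m\ph_V$ is $\alpha\psi_2$ plus an affine function, so its $\omega_2$-component is exactly $\alpha\psi_2$. Therefore
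$$\ph_V(1)\geq\alpha\,\psi_2(1^m)\geq\tfrac14(m-1)(m-4)\geq\tfrac14(n-3)(n-6).$$
This is at least $2(n-2)$ when $n\geq15$. If $n=14$ and $p\neq11$, we can take $m\geq13$, and we get $\ph_V(1)\geq27>24$.

Finally, let $n=14$ and $p=11$. Here $\omega_0\neq\omega_1=\omega_2$, and $\ph_V$ has only one non-zero component, so $\gamma=0$. Thus
$$\res_{13}\ph_V=\alpha\psi_2+(\alpha+\beta)\psi_1+\beta\psi_0.$$
In degree $13$ we have $\omega_1\neq\omega_0,\omega_2$, whence $\alpha+\beta\geq0$. So
$$\ph_V(1)=65\alpha+12\beta\geq53\alpha>24.\qedhere$$
\end{proof}

\subsection{Inductive step}
Let $n\geq14$ and let $V$ be a large $\T_n$-module. By Theorem~\ref{TQuad} and Proposition~\ref{PThird}, we may assume that $\partial\ph_V$ is not affine, so that it has a large constituent.

\subsubsection*{Case I: $p=3$}
First let $n\leq16$. By Corollary~\ref{CLarge}, $\res_{13}\ph_V$ is not affine, so it has a large constituent. Lemma~\ref{LRes} and Lemma~\ref{LBase}(iii) give $\ph_V(1)\geq\frac12\cdot54\geq h(n)$.

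Now let $n\geq17$. Lemma~\ref{LUW} with $r=5$ and the induction hypothesis give
$$\ph_V(1)\geq3W(1)\geq\tfrac32\,h(n-5)\geq2(n-2).$$
The last inequality reads $3(n-7)\geq2(n-2)$ for $n\neq21$, and $81/2\geq38$ for $n=21$.

\subsubsection*{Case II: $p\neq3$}
Apply Lemma~\ref{LUW} with $r=3$ if $n=14$, and with $r=4$ if $n\geq15$. It gives
$$\ph_V(1)=U(1)+(r-2)W(1).$$
We claim that both $U$ and $W$ have large constituents.

Put $y:=\partial^2\ph_V$, a positive function on $\OO_{n-6}$. Corollary~\ref{CLarge}, applied to a large constituent of $\partial\ph_V$, shows that $\partial y(1)>0$. By the definitions of $U$ and $W$,
$$\partial^2W(1)=\partial y(1),\qquad \partial^2U(1)=y(1)-(r-2)\,\partial y(1).$$
If $n\geq15$, then $y(1)>2\,\partial y(1)$ by Lemma~\ref{LTables}(ii), applied to the constituents of $\res_9y$. If $n=14$, then $y(1)\geq2\,\partial y(1)>\partial y(1)$ by Lemma~\ref{LUW}, applied with $r=4$ to the constituents of $y$. So $\partial^2U(1)$ and $\partial^2W(1)$ are both non-zero. Thus neither $U$ nor $W$ is affine, and the claim follows.

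If $n\geq16$, the induction hypothesis now yields
$$\ph_V(1)\geq\big(\tfrac12+2\cdot\tfrac12\big)h(n-4)=3(n-6)\geq2(n-2).$$

If $n=14$ or $15$, then $n-r=11$, and we use Lemma~\ref{LBase}(i). For $p\neq5$, both $U(1)$ and $W(1)$ are at least $27/2$, so $\ph_V(1)\geq27>h(n)$. Let $p=5$. Then $W(1)\geq33/4$. The exceptional module $D$ has type $0$, and $r+t(A_r)$ is odd because $t(A_3)=0$ and $t(A_4)=1$. By Lemma~\ref{LRes}, the coefficient of $\ph_D$ in $U$ is therefore an integer. So $U(1)\geq33/2$, whichever large constituent $U$ has. This gives $\ph_V(1)\geq99/4>24$ for $n=14$, and $\ph_V(1)\geq33>26$ for $n=15$.

Theorem~\ref{TBound}, and with it the Main Theorem, is proved.\qed

\end{document}
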